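# Minimal Presentations of PGL₂(q) and Finite Groups of Deficiency Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is called efficient if it has a presentation attaining Schur's lower bound for the number of relations. In 1984, E. F. Robertson and P. D. Williams proved that $\mathrm{PGL}_2(p)$ is efficient for every odd prime $p$.

We prove this over every finite field of odd order: $\mathrm{PGL}_2(q)$ has a presentation with two generators and three relations, and neither number can be lowered. We also construct finite soluble groups with two generators and two relations that map onto all the affine groups $\mathrm{AGL}_1(q)$ with $q$ odd. They give a second efficient presentation of $\mathrm{PGL}_2(q)$, which can be written down directly from the arithmetic of the field.

**Keywords.** Efficient presentations, deficiency, Schur multiplier, projective linear groups

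**MSC2020.** Primary: 20F05. Secondary: 20G40, 20C25

## Introduction

Let $G$ be a finite group. Its *deficiency* $\operatorname{def}(G)$ is the least value of $|R|-|X|$ over all finite presentations $\langle X\mid R\rangle$ of $G$. I. Schur [10] showed that $\operatorname{def}(G)$ is at least the number of generators of the multiplier $M(G)=H_2(G,\mathbb Z)$. The group is called *efficient* if equality holds. R. G. Swan [12] gave the first examples of inefficient finite groups.

Two-dimensional linear groups are the classical test case for efficiency. Over prime fields of odd order, it was proved for $\mathrm{PSL}_2(p)$ by H. Zassenhaus and J. G. Sunday [15, 11], for $\mathrm{SL}_2(p)$ by C. M. Campbell and E. F. Robertson [3], and for $\mathrm{PGL}_2(p)$ by Robertson and P. D. Williams [9]. The last result leaves the following question.

**Question.** Is $\mathrm{PGL}_2(q)$ efficient for every odd prime power $q$?

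**Remark.** Over a prime field the group of translations is cyclic. For $q=p^d$ it is elementary abelian of rank $d$, and any presentation of it needs at least $d(d+1)/2$ relations. In an efficient presentation of $\mathrm{PGL}_2(q)$ on two generators, all of these have to follow from three relations.

Presentations over arbitrary finite fields go back to J. A. Todd [13]. Campbell, Robertson and Williams [4] bounded the deficiency of $\mathrm{PSL}_2(q)$ independently of $q$. R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky [5] presented $\mathrm{SL}_2(q)$ and $\mathrm{PSL}_2(q)$ with three generators and at most nine relations. These results also bound the deficiency of $\mathrm{PGL}_2(q)$. To our knowledge, its exact value has not been published for any infinite family of non-prime odd $q$.

### Strategy

We use three known devices:

- the Bruhat decomposition, which underlies Todd's presentations;
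- G. Baumslag's observation [1] that a trinomial relation propagates one commutation relation to all conjugates (compare [4, 5] for finite fields);
- the replacement of two relations $x^a=y^b=1$ by $x^a=y^b$ at the cost of a central extension, as in [3].

A trinomial usually defines a ring larger than $\mathbb F_q$, and one normally spends further relations to cut it down. We avoid this by choosing the trinomial so that $\mathbb F_q$ is a direct factor of the ring. We then apply the Bruhat argument to that factor alone. It produces a copy of $\mathrm{PGL}_2(q)$ containing both generators, so the unwanted factors must vanish. A single braid relation does the work of two of the usual Bruhat relations, and the trinomial relation also removes the central extension.

**Theorem A** (Theorem 3.2). *For every odd prime power $q$, the group $\mathrm{PGL}_2(q)$ has a presentation with two generators and three relations. It has deficiency $1$ and is efficient.*

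This presentation contains an auxiliary word that has to be found inside the group. To avoid it, we construct a family of balanced presentations. Their finiteness comes from a hidden consequence of the relations, as for the groups of J. Mennicke [8], I. D. Macdonald [7] and J. W. Wamsley [14].

**Theorem B** (Theorem 4.1 and Corollary 4.2). *For all integers $r,e\ge1$, $k\ge0$ and $\beta$, the group*
$$\big\langle h,u\ \big|\ u^{h^r}=u^2,\ \ u\,u^h\,h^{re}=(u^\beta)^{h^k}\big\rangle$$
*is finite and soluble. For every odd prime power $q\ge5$, one of these groups maps onto $\mathrm{AGL}_1(q)$.*

Adding one generator and two relations gives an explicit efficient presentation of $\mathrm{PGL}_2(q)$, see Theorem 5.1.

**Example** (Example 5.2). With $\sigma=h^{13}u$ one has
$$\mathrm{PGL}_2(27)\cong\big\langle h,u,t\ \big|\ u^{h^{13}}=u^2,\ \ uu^hh^{26}=u^{h^9},\ \ t\sigma t=\sigma t\sigma,\ \ (th)^2=1\big\rangle .$$

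We do not treat even $q$. For even $q\ge 8$ the multiplier is trivial, so efficiency would require a balanced presentation.

### Structure of the paper

Section 1 collects the facts about $\mathrm{PGL}_2(q)$ that we need. Section 2 recovers the Borel subgroup from a trinomial relation, and Section 3 proves Theorem A. Section 4 constructs the groups of deficiency zero. Section 5 contains the explicit presentation and two examples.

## 1. The groups PGL₂(q) and their Borel subgroups

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Let $q$ be a power of an odd prime $p$. The group $G=\mathrm{PGL}_2(q)$ acts sharply $3$-transitively on $\mathbb F_q\cup\{\infty\}$. We let it act on the right, so maps are composed from left to right. The stabilizer $G_\infty$ is $\mathrm{AGL}_1(q)$.

### 1.1. The lower bound

**Lemma 1.1.** *We have $M(G)\ne1$. Hence $\operatorname{def}(G)\ge1$, and every presentation of $G$ has at least two generators and three relations.*

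*Proof.* The matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ have commutator $-1$. So the kernel of the central extension $\mathrm{GL}_2(q)\to G$ meets the derived subgroup nontrivially. By Hopf's formula [2, II.5] this intersection is a quotient of $M(G)$. The rest follows from Schur's bound, since $G$ is not cyclic. ∎

The group $\mathrm{PGL}_2(3)\cong S_4$ has the presentation $\langle a,b\mid a^2,b^3,(ab)^4\rangle$. From now on we assume $q\ge5$ and put
$$n=q-1,\qquad l=n/2 .$$

Let $e$ be the order of $2$ in $\mathbb F_q^\times$ and let $r=n/e$. Since $(\mathbb Z/n)^\times\to(\mathbb Z/e)^\times$ is surjective, there is a generator $\zeta$ of $\mathbb F_q^\times$ with $\zeta^r=2$. As $\zeta\neq-1$, there is also an integer $k\ge0$ with
$$1+\zeta=\zeta^k .$$
We fix $\zeta$ and $k$. The condition $\zeta^r=2$ is used only in Sections 4 and 5.

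### 1.2. Recognition and generation

The following is the standard Bruhat argument.

**Lemma 1.2.** *Let $\pi\colon E\to G$ be an epimorphism. Suppose that $E=\langle B,\tau\rangle$, where $\pi$ maps $B$ isomorphically onto $G_\infty$. Let $D\le B$ be the stabilizer of a point of $\mathbb F_q$. Assume that*

1. *$\tau^2=1$ and $\tau$ normalizes $D$;*
2. *$\tau\sigma\tau=\sigma\tau\sigma$ for some $\sigma\in B\setminus D$.*

*Then $\pi$ is an isomorphism.*

*Proof.* The group $B$ is $2$-transitive on $\mathbb F_q$, so $B=D\cup D\sigma D$. Hence
$$\tau B\tau=D\cup D\,\tau\sigma\tau\,D\subseteq B\cup B\tau B .$$
Thus $B\cup B\tau B$ is a subgroup, and it equals $E$. Since $D\le B\cap B^\tau$, the double coset $B\tau B$ has at most $[B:D]\,|B|=q|B|$ elements. Therefore $|E|\le(q+1)|B|=|G|$. ∎

There are at least two non-squares in $\mathbb F_q$. We fix a non-square $b\ne2$.

**Lemma 1.3.** *The group $G$ is generated by*
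$$\bar h\colon x\mapsto\zeta x\qquad\text{and}\qquad \bar t\colon x\mapsto 1+\frac{b}{x-1}.$$

*Proof.* Put $a=1-b$, so that $a\notin\{0,1,-1\}$. The involution $\bar t$ exchanges $\infty$ with $1$, and $0$ with $a$. Let $d\in\langle\bar h\rangle$ be multiplication by $a$, and set $g=\bar t\,d\,\bar t$. Then $g$ sends $\infty$ to $0$. It sends $0$ to the image of $a^2$ under $\bar t$, which is not $\infty$ because $a^2\ne1$.

The only fixed points of $\bar h^g$ are the images of $\infty$ and $0$ under $g$. So $\bar h^g$ fixes $0$ and moves $\infty$.

By $3$-transitivity, the two-point stabilizer $\langle\bar h\rangle$ is maximal in $G_0$, and $G_0$ is maximal in $G$. Thus $\langle\bar h,\bar h^g\rangle=G_0$. Since $\bar t\notin G_0$, the claim follows. ∎

### 1.3. Central extensions of the translation group

Both of our presentations will first be identified up to a central subgroup. The next lemma is used to remove it.

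**Lemma 1.4.** *Let $1\to Z\to\widetilde U\to(\mathbb F_q,+)\to1$ be a central extension. Suppose that an automorphism of $\widetilde U$ is trivial on $Z$ and induces multiplication by $\zeta$ on $\mathbb F_q$. Then $\widetilde U$ is abelian.*

*Proof.* The commutator defines a biadditive map $\varphi\colon\mathbb F_q\times\mathbb F_q\to Z$. By assumption $\varphi(ax,y)=\varphi(x,y/a)$ for all $a\in\mathbb F_q^\times$. Hence
$$\varphi\big(x,\,y/(1+\zeta)\big)=\varphi(x+\zeta x,\,y)=\varphi(x,\,y+y/\zeta).$$
So $\varphi(x,\mu y)$ is trivial for all $x$ and $y$, where
$$\mu=1+\frac1\zeta-\frac1{1+\zeta}=\frac{1+\zeta+\zeta^2}{\zeta(1+\zeta)} .$$
Since $\zeta^3\ne1$, we have $\mu\ne0$. Thus $\varphi$ is trivial. ∎

## 2. Trinomial relations

Let $h$ and $u$ be elements of a group. We write $u_j=u^{h^j}$ for $j\in\mathbb Z$. For a polynomial $g=g_0+g_1T+\dots+g_sT^s\in\mathbb Z[T]$ we put
$$u(g)=u_0^{g_0}u_1^{g_1}\cdots u_s^{g_s}.$$
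If the $u_j$ commute and $h$ has finite order, then the $u_j$ generate a cyclic $\mathbb Z[T]$-module, on which $T$ acts as conjugation by $h$.

### 2.1. Propagating commutation

We recall Baumslag's argument [1], allowing an exponent on one side.

**Lemma 2.1.** *If $u_0u_1=u_1u_0=u_k^\beta$ for some integers $k$ and $\beta$, then all the $u_j$ commute.*

*Proof.* Conjugation by $h^j$ gives $u_ju_{j+1}=u_{j+1}u_j=u_{j+k}^\beta$ for all $j$.

Suppose that $u_i$ and $u_j$ commute whenever $|i-j|\le d$, where $d\ge1$. Then $u_k^\beta$ commutes with $u_{k+d}^\beta$. In other words, $u_0u_1$ commutes with $u_du_{d+1}$. Now $u_1$ commutes with $u_d$ and $u_{d+1}$, and $u_0$ commutes with $u_d$. So $u_0$ commutes with $u_{d+1}$. Conjugation by powers of $h$ completes the induction. ∎

### 2.2. Isolating the field

Let $\mathfrak m$ be the kernel of the surjection $\mathbb Z[T]\to\mathbb F_q$, $T\mapsto\zeta$. For $\beta\equiv1\pmod p$ it contains the polynomial
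$$f_\beta=\beta T^k-T-1 .$$

**Lemma 2.2.** *There exist $\beta\in\{1,1+p,1+2p\}$ with $3\nmid\beta$, and $\varepsilon\in\mathbb Z[T]$, such that*
$$\varepsilon(\zeta)=1\qquad\text{and}\qquad\varepsilon\,\mathfrak m\subseteq(T^n-1,\ f_\beta).$$

*Proof.* Let $\mathcal O$ be the localization of $\mathbb Z[T]/(T^n-1)$ at $\mathfrak m$. Since $T^n-1$ is separable modulo $p$, the maximal ideal of $\mathcal O$ is $p\mathcal O$. Write $f_1=px$ with $x\in\mathcal O$. Then
$$f_{1+ap}=p(x+aT^k).$$

As $p$ is odd, $x+aT^k$ is a non-unit for at most one $a\in\{0,1,2\}$. Also, $1+ap$ is divisible by $3$ for at most one such $a$. Choose an $a$ with neither property and set $\beta=1+ap$.

Then $f_\beta$ generates $p\mathcal O$. Hence the finitely generated module $\mathfrak m/(T^n-1,f_\beta)$ vanishes after localization at $\mathfrak m$, and so it is annihilated by some $\varepsilon\notin\mathfrak m$. Multiplying $\varepsilon$ by a suitable polynomial, we obtain $\varepsilon(\zeta)=1$. ∎

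We fix such $\beta$ and $\varepsilon$. The module generated by $u$ may be much larger than $\mathbb F_q$, but $\varepsilon$ selects a copy of $\mathbb F_q$ inside it.

**Proposition 2.3.** *Let $\pi\colon E\to G$ be a homomorphism. Let $h,u\in E$ map to $x\mapsto\zeta x$ and $x\mapsto x+1$ respectively, and suppose that*
$$h^n=1,\qquad u_0u_1=u_1u_0=u_k^\beta .$$
*Then $V=\{u(\varepsilon g):g\in\mathbb Z[T]\}$ is an abelian subgroup, normalized by $h$ and inverted by $h^l$. Moreover, $\pi$ maps $V\langle h\rangle$ isomorphically onto $G_\infty$.*

*Proof.* By Lemma 2.1 the $u_j$ generate a cyclic $\mathbb Z[T]$-module, which is annihilated by $T^n-1$ and $f_\beta$. Its cyclic submodule $V$ is annihilated by $\mathfrak m$. Hence $|V|\le q$. Since $T^l+1\in\mathfrak m$, the element $h^l$ inverts $V$.

The element $u(\varepsilon g)$ maps to translation by $g(\zeta)$. So $V\langle h\rangle$ maps onto $G_\infty$, and its order is at most $qn=|G_\infty|$. ∎

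## 3. Two generators and three relations

We now turn to Theorem A. The translation $u$ is not taken as a generator. It is instead a commutator word in the two generators of Lemma 1.3.

**Construction 3.1.** Let $F$ be the free group on $h$ and $t$, mapped onto $G$ by $h\mapsto\bar h$ and $t\mapsto\bar t$. Choose a word $w\in F$ that maps to $x\mapsto x+\tfrac12$.

Both $\zeta$ and $b$ are non-squares, so $\zeta b=\lambda^2$ for some $\lambda\in\mathbb F_q^\times$. Choose $g\in\mathbb Z[T]$ with $g(\zeta)=2+\lambda$. Define the words
$$u=[h^l,w],\qquad v=u(\varepsilon),\qquad\delta=h^v,\qquad\tau=t\delta,\qquad\sigma=h^l\,u(\varepsilon g).$$

**Theorem 3.2.** *With the words of Construction 3.1,*
$$\mathrm{PGL}_2(q)\cong\big\langle h,t\ \big|\ h^n=t^2,\quad u_0u_1=u_k^\beta\,t^2,\quad\tau\sigma\tau=\sigma\tau\sigma\big\rangle .$$
*In particular, $\mathrm{PGL}_2(q)$ has deficiency $1$ and is efficient.*

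*Proof.* Let $E$ be the group on the right.

*Step 1: the relations hold in $G$.* The elements $h^l$ and $(h^l)^w$ map to $x\mapsto-x$ and $x\mapsto1-x$. So $u$ maps to $x\mapsto x+1$, and $u_j$ maps to $x\mapsto x+\zeta^j$. Since $\bar h^n=\bar t^{\,2}=1$, the first two relations hold.

The images of the remaining words are
$$\delta\colon x\mapsto1+\zeta(x-1),\qquad\tau\colon x\mapsto1+\frac{\lambda^2}{x-1},\qquad\sigma\colon x\mapsto2+\lambda-x .$$
On the set $\{1,1+\lambda,\infty\}$, the last two act as the transpositions $(1\ \ \infty)$ and $(1\ \ 1+\lambda)$. The braid relation follows by sharp $3$-transitivity. We obtain an epimorphism $\pi\colon E\to G$.

*Step 2: the kernel of $\pi$ is generated by $c=t^2$.* By the first relation, $c$ commutes with both generators. In this step we work in $\overline E=E/\langle c\rangle$, where $h^n=t^2=1$.

The element $u$ is the product of the involutions $h^l$ and $(h^l)^w$. Hence $h^l$ inverts $u$, and therefore every $u_j$. Conjugating $u_0u_1=u_k^\beta$ by $h^l$ and taking inverses gives
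$$u_1u_0=u_k^\beta .$$
By Proposition 2.3, the subgroup $B=V\langle h\rangle$ maps isomorphically onto $G_\infty$. It contains $\delta$ and $\sigma$, and $\sigma^2=1$. The subgroup $D=\langle\delta\rangle$ is the stabilizer of $1$ in $B$. We have $\sigma\notin D$ because $\lambda\ne0$.

The braid relation makes $\tau$ conjugate to $\sigma$, so $\tau^2=1$. Since also $(\tau\delta^{-1})^2=t^2=1$, the element $\tau$ inverts $\delta$.

Finally, $\langle B,\tau\rangle$ contains $h$ and $t=\tau\delta^{-1}$, so it is all of $\overline E$. Lemma 1.2 now gives $\overline E\cong G$.

*Step 3: $c=1$.* Let $\widetilde U\le E$ be the preimage of the group of translations. By Step 2 it is a central extension of $\mathbb F_q$ by $\langle c\rangle$. It is abelian by Lemma 1.4, applied to conjugation by $h$.

Therefore the map
$$y\longmapsto[h^l,y]=(y^{-1})^{h^l}\,y$$
is an endomorphism of $\widetilde U$. It kills $c$ and commutes with conjugation by $h$. So it induces a homomorphism $\psi\colon\mathbb F_q\to\widetilde U$ with $\psi(x)^h=\psi(\zeta x)$.

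We have $w\in\widetilde U$ and $u=\psi(1/2)$. Hence
$$u_0u_1=\psi\Big(\frac{1+\zeta}{2}\Big)=\psi\Big(\frac{\beta\zeta^k}{2}\Big)=u_k^\beta .$$
Comparison with the second defining relation gives $c=1$.

Thus $E\cong G$ and $\operatorname{def}(G)\le1$. By Lemma 1.1, Schur's bound is attained. ∎

Together with the presentation of $S_4$ in Section 1.1, this proves Theorem A.

## 4. Finite groups of deficiency zero

In Section 3 the relation $[u_0,u_1]=1$ came from an involution, which required a relation bounding the order of $h$. We now obtain both facts, up to a central element of order dividing $3$, from a trinomial and an element that conjugates $u$ to its square.

In the next theorem the parameters are arbitrary.

**Theorem 4.1.** *Let $r,e\ge1$, $k\ge0$ and $\beta$ be integers, and put*
$$\Gamma=\Gamma(r,e,k,\beta)=\big\langle h,u\ \big|\ u_r=u_0^2,\ \ u_0u_1h^{re}=u_k^\beta\big\rangle .$$
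*Then $z=h^{re}$ is central, $z^3=1$, and $z=u_1^{-1}u_0u_1u_0^{-1}$. Moreover,*
$$\Gamma/\langle z\rangle\cong R\rtimes C_{re},\qquad R=\mathbb Z[T]/(T^{re}-1,\ T^r-2,\ \beta T^k-T-1),$$
*where the generator of $C_{re}$ acts as multiplication by $T$. In particular, $\Gamma$ is finite and soluble.*

*Proof.* Put $x=u_0$, $y=u_1$, $s=h^r$ and $\kappa=2^e$. Conjugation by $s$ squares every power of every $u_j$, and it fixes $z=s^e$. In particular $x^z=x^\kappa$ and $y^z=y^\kappa$.

Since $xyz=u_k^\beta$, conjugation by $s$ gives $x^2y^2z=(xyz)^2$. After cancellation this becomes
$$xy=yzx. \tag{1}$$
This is the stated formula for $z$.

We compute $x^2y^2$ in two ways. Conjugating (1) by $s$ gives $x^2y^2=y^2zx^2$. On the other hand, (1) says that $xyx^{-1}=yz$, so
$$x^2y^2=x\,(yz)^2x=(xy)\,zyzx=yzxzyzx .$$
Comparing the two expressions and using (1) again, we find
$$zxzyz=yzx=xy .$$

The left side equals $z^3x^{\kappa^2}y^{\kappa}$. Therefore
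$$Y=z^3X,\qquad\text{where }Y=y^{1-\kappa}\text{ and }X=x^{\kappa^2(1-\kappa)}. \tag{2}$$
Conjugating (2) by $s$ gives $Y^2=z^3X^2=YX$. Hence $X=Y$ and $z^3=1$.

The element $X=Y$ commutes with both $x$ and $y$. By (1) it also commutes with $z$. Since $X=(x^{1-\kappa})^{z^2}$, it follows that
$$x^{1-\kappa}=X=Y=(x^{1-\kappa})^h .$$
Thus $x^{1-\kappa}$ commutes with $h$, and hence with $s$. But $s$ conjugates it to its square, so $x^{1-\kappa}=1$. This says that $z$ commutes with $u$, so $z$ is central.

Modulo $z$, equation (1) gives $u_0u_1=u_1u_0=u_k^\beta$. By Lemma 2.1, the normal closure of $u$ in $\Gamma/\langle z\rangle$ is a cyclic $R$-module. Conversely, $R\rtimes C_{re}$ satisfies the defining relations with $u=1\in R$. This identifies the quotient.

Finally, $R$ is a finitely generated abelian group annihilated by $2^e-1$, so it is finite. ∎

**Remark.** The relations $x^s=x^2$, $y^s=y^2$ and (1) are of the type studied by Wamsley [14]. What is needed here is that they follow from two relations, and that $z$ is central in the whole group.

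We return to the parameters $r,e,k,\beta$ attached to $q$ in Sections 1 and 2.

**Corollary 4.2.** *For every odd $q\ge5$, the group $\mathrm{AGL}_1(q)$ is a quotient of the finite soluble group $\Gamma(r,e,k,\beta)$ of deficiency zero.*

*Proof.* We have $re=n$, and $T\mapsto\zeta$ defines a surjection $R\to\mathbb F_q$. ∎

## 5. An explicit presentation

### 5.1. Three generators and four relations

The following presentation depends only on $q,r,k,\beta$ and the polynomial $\varepsilon$. Its last relation both inverts the torus and removes the unwanted part of $R$.

**Theorem 5.1.** *Put $v=u(\varepsilon)$ and $\sigma=(h^lv)^3$. Then*
$$\mathrm{PGL}_2(q)\cong\big\langle h,u,t\ \big|\ u_r=u_0^2,\ \ u_0u_1h^n=u_k^\beta,\ \ t\sigma t=\sigma t\sigma,\ \ (th)^2=uv^{-1}\big\rangle .$$

*Proof.* Let $E$ be the group on the right. Send $h,u,t$ to the maps $x\mapsto\zeta x$, $x\mapsto x+1$, $x\mapsto1/x$. Then $v$ has the same image as $u$, and $\sigma$ maps to $x\mapsto1-x$. All four relations hold, and we obtain an epimorphism $E\to G$.

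Put $z=h^n$ and $m=uv^{-1}$. The subgroup $\langle h,u\rangle$ is a quotient of $\Gamma(r,e,k,\beta)$. So $z$ is central in it and $z^3=1$.

By Proposition 2.3, applied to $\langle h,u\rangle/\langle z\rangle$, we have $(h^lv)^2\in\langle z\rangle$. Hence $\sigma^2=1$, and the braid relation gives $t^2=1$. The last relation then gives
$$h^t=mh^{-1},\qquad m^t=hmh^{-1}. \tag{3}$$

Let $N$ be the subgroup generated by $z$ and all $m^{h^j}$. By Theorem 4.1 it is normal in $\langle h,u\rangle$, and $N/\langle z\rangle$ is an $R$-module centralized by $u$. By (3), $t$ conjugates each $m^{h^j}$ into $N$, and
$$z^t=(mh^{-1})^n\in Nh^{-n}=N .$$
Thus $N$ is normal in $E$.

In $E/N$ we have $u=v$ and $h^n=1$, and $t$ inverts $h$. Proposition 2.3 and Lemma 1.2, with $D=\langle h\rangle$ and $\tau=t$, show that $E/N\cong G$. It remains to prove $N=1$.

We first observe that $T-1$ and $T+1$ are units of $R$. Setting $T=1$ in $T^r=2$ gives $1=0$. Setting $T=-1$ gives $(-1)^r=2$ and $\beta=0$. Then $3=0$, and hence $1=0$ because $3\nmid\beta$.

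By (3), $t$ normalizes $\langle h,m\rangle$, so $z^t$ is central in this group. Its image in $N/\langle z\rangle$ is therefore fixed by $T$, and so is trivial. Hence $\langle z\rangle$ is normal in $E$, and $G=E/N$ acts on the abelian group $N/\langle z\rangle$.

The kernel of this action contains a nontrivial translation. So it contains $\mathrm{PSL}_2(q)$, and in particular the image of $h^2$. Thus the unit $T^2-1$ annihilates $N/\langle z\rangle$, which gives $N=\langle z\rangle$.

The group generated by $z$ and the $u_j$ is now a central extension of $\mathbb F_q$ by $\langle z\rangle$. It is abelian by Lemma 1.4. Therefore $z=u_1^{-1}u_0u_1u_0^{-1}=1$. ∎

### 5.2. Examples

When $R$ is already a field, the presentations become very short.

**Example 5.2.** Take $(r,e,k,\beta)=(13,2,9,1)$. The relations $T^{13}=2$ and $T^{26}=1$ force characteristic $3$, so
$$R=\mathbb F_3[T]/(T^{13}+1,\ T^9-T-1).$$
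The polynomial $T^{13}+1$ is separable and splits over $\mathbb F_{27}$. In that field, $x^9=x+1$ is equivalent to $x=x^3+1$. The three solutions have order $26$. Thus $R=\mathbb F_{27}$, and $T$ generates its multiplicative group.

By Theorem 4.1 and Lemma 1.4 we have $z=1$, so
$$\mathrm{AGL}_1(27)\cong\big\langle h,u\ \big|\ u^{h^{13}}=u^2,\ \ uu^hh^{26}=u^{h^9}\big\rangle .$$
Put $\sigma=h^{13}u$, and add a generator $t$ with the relations $t\sigma t=\sigma t\sigma$ and $(th)^2=1$. By Lemma 1.2 the resulting group is $\mathrm{PGL}_2(27)$.

**Example 5.3.** For $(r,e,k,\beta)=(4,2,2,1)$ we get $R=\mathbb F_3[T]/(T^2-T-1)=\mathbb F_9$. In the same way,
$$\mathrm{AGL}_1(9)\cong\big\langle h,u\ \big|\ u^{h^4}=u^2,\ \ uu^hh^8=u^{h^2}\big\rangle .$$
Adding $t$ and the same two relations, with $\sigma=h^4u$, gives $\mathrm{PGL}_2(9)$.

In general $R$ has further factors, and Corollary 4.2 provides only a finite extension of the affine group. For the classical families of finite groups of deficiency zero, see the survey [6].

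**Question 5.4.** Does $\mathrm{AGL}_1(q)$ itself have deficiency zero for every odd $q$?
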